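# A converse to Sklyanin's theory: one higher symmetry forces a reflection matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sklyanin's formalism produces integrable boundary conditions from reflection matrices. We prove the converse. For a large class of rational Lax pairs with values in any simple Lie algebra, a boundary condition that preserves a single higher symmetry has a reflection matrix. No bound is placed on the order of the condition, the order of the symmetry, or the finite number of boundary degrees of freedom. For the AKNS hierarchy, which includes the nonlinear Schrödinger (NLS) equation, we deduce that infinitely many symmetries are preserved. For the Toda chain we show that the reflection matrix necessarily satisfies Sklyanin's Poisson algebra. We also prove two conjectures made by Adler and Habibullin in 1995.

## 1. Introduction

Let $V(\lambda)$ be the time part of a Lax pair, evaluated at a boundary. In Sklyanin's formalism [Sk], integrable boundary conditions come from matrices $K(\lambda)$ satisfying the boundary zero curvature equation
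$$\partial_tK=V(\lambda)K-KV(-\lambda)\tag{1}$$
and the reflection algebra
$$\{K_a,K_b\}=[r(\lambda-\mu),K_aK_b]+K_a\,r(\lambda+\mu)K_b-K_b\,r(\lambda+\mu)K_a.\tag{2}$$
Here $K_a=K(\lambda)\otimes1$ and $K_b=1\otimes K(\mu)$. In the rational case $r(\lambda)=\Pi/\lambda$, where $\Pi$ is the flip. Avan, Caudrelier and Crampé [ACC] showed how (1) follows from (2). Infinite families of examples have been built from reflection matrices or Bäcklund transformations [H, Z, X].

Does every integrable boundary arise in this way? To make the question meaningful, call a boundary condition integrable if it preserves a higher symmetry of the bulk equation. The best results I know are the following.

- Gürel, Gürses and Habibullin [GGH] observed that one preserved symmetry entails infinitely many. Using recursion operators, they proved this for conditions that contain no time derivatives and leave one free function. For NLS, they showed that Robin's is the only condition $u_x=f(u,\bar u)$ that preserves the fourth-order symmetry.
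- Adler and Habibullin [AH] classified certain Toda boundary conditions of order at most two that preserve the third-order symmetry. They conjectured that any odd higher symmetry can be replaced by this one. They also conjectured that all such conditions come from two trivial ones by Bäcklund transformations.
- For sine-Gordon and affine Toda field theory, necessary conditions were computed from charges of low spin [GZ, BCDR]. For general Lie algebras, [BCDR] used an equation of type (1) as a sufficient condition and conjectured that the resulting list is complete.

None of these results produces a reflection matrix from a symmetry of unspecified order. A converse of a similar kind for *bulk* quantum spin chains has recently appeared in [SSI].

Theorem 1 below is the general converse. Its proof uses no Poisson structure, so ultralocality plays no role. It treats soliton-preserving and soliton non-preserving boundaries together. It has an irreducibility hypothesis, which we analyse for AKNS in Theorem 2 and verify for affine Toda in Theorem 5. Theorems 3 and 4, on the Toda chain, need no such hypothesis. We prove the Poisson relation (2) only for the Toda chain.

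The proof draws on formal symmetries [MSS], formal diagonalisation [DS] and the idea of a reduction group [Mi].

## 2. Setting and results

### Boundary systems

A **boundary system** consists of a field $F\supset\mathbb C$, an $F$-vector space $\Omega$ spanned by the image of a $\mathbb C$-linear derivation $d:F\to\Omega$, and a vector field $\partial$, the time derivative. A *vector field* is a derivation of $F$ over $\mathbb C$ that extends to $\Omega$ by $\partial(f\,dg)=\partial f\,dg+f\,d\partial g$. We require $\Omega$ to be finitely generated over $\mathcal D=F[\partial]$. Let $k\subset F$ be the field of constants of $\partial$.

The main example is analytic. Take finitely many free functions of time $f_i$ and finitely many further degrees of freedom $y_i$. Let $F$ consist of the germs of meromorphic functions of the $y_i$ and finitely many derivatives $f_i^{(j)}$. The velocities $\partial y_i$ and the boundary values of the fields may be arbitrary elements of $F$. Any analytic boundary condition solved for its highest time derivatives has this form.

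Finitely generated differential fields, with Kähler differentials, are also boundary systems. We pass to finite extensions of $F$ when convenient.

The ring $\mathcal D$ is a left and right principal ideal domain. Hence the torsion of $\Omega$ is finite-dimensional over $F$, and the quotient by it is free. The torsion contains $dk$.

### The general theorem

Let $\mathfrak g$ be a simple Lie algebra with Cartan subalgebra $\mathfrak h$ and root system $\Delta$. Let $V\in\mathfrak g(F(\lambda))$ have its poles on a finite set $S\subset\mathbb P^1(\mathbb C)$ containing $\infty$, all of order $n\ge1$. Put $\lambda_\infty=\lambda$, $\lambda_s=(\lambda-s)^{-1}$ and $F_s=F((\lambda_s^{-1}))$.

We assume the usual formal diagonalisation at each pole:
$$V=\partial g_s\,g_s^{-1}+g_s\chi_sg_s^{-1},\qquad \chi_s=J_s\lambda_s^n+\dots\in\mathfrak h(F_s).$$
Here $g_s$ is a group element over $F[[\lambda_s^{-1}]]$, the positive powers of $\lambda_s$ in $\chi_s$ have coefficients in $\mathfrak h$, and $J_s$ is regular.

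Let $\nabla=\partial-\operatorname{ad}V$. Let $\mathcal K_s\subset F_s$ be the field generated by $F$ and $k((\lambda_s^{-1}))$. We call $V$ **irreducible** if no $\mathfrak g(\mathcal K_s)$ has a proper nonzero $\nabla$-invariant subspace.

A **higher symmetry** is a vector field $\tilde\partial$ commuting with $\partial$, together with $W\in\mathfrak g(F(\lambda))$ such that
$$\tilde\partial V-\partial W+[V,W]=0.$$
At each $s\in S$, the matrix $W$ must have a pole of order greater than $n$ with regular semisimple leading coefficient.

Next we count the free functions in $V$. Write $(\sum a_j\partial^j)^*=\sum(-\partial)^j\circ a_j$. For $\pi\in\operatorname{Hom}_{\mathcal D}(\Omega,\mathcal D)$ and any $\mathcal D$-module $Y$, define integration by parts:
$$I_\pi:Y\otimes_F\Omega\to Y,\qquad y\otimes\theta\mapsto\pi(\theta)^*y.$$
This map is natural in $Y$ and kills the image of $\partial$. Let $\partial$ act on $\mathfrak g(F(\lambda))$ as $\nabla$, and put
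$$\xi_\pi=I_\pi(dV),\qquad T=\{\xi_\pi\},\qquad \rho=\operatorname{rank}_{\mathcal D}T.$$
The set $T$ is a $\mathcal D$-module because $\xi_{\pi A}=A^*\xi_\pi$.

Suppose that $dV=\sum b_i\otimes\theta_i$ with the $b_i$ independent over $\mathcal D$, as in all our applications. A matrix over $\mathcal D$ and its adjoint have the same rank, so
$$\rho=\operatorname{rank}\sum\mathcal D\theta_i.\tag{3}$$
Thus $\rho$ is the number of boundary values that remain free functions of time.

**Theorem 1.** *Suppose that $V$ is irreducible, that $\rho>0$, and that there is a higher symmetry. Then there is $p\in k(\lambda)$ with*
$$\rho\cdot\deg p=n\,|S|\,|\Delta|$$
*and the following property. For every root $\mu$ of $p(\mu)=p(\lambda)$, there is a Lie algebra automorphism $\Theta$ of $\mathfrak g(F(\lambda,\mu))$ such that*
$$\partial\Theta=\operatorname{ad}V(\mu)\,\Theta-\Theta\operatorname{ad}V(\lambda).$$

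So whenever $\rho<n|S||\Delta|$, there is a reflection matrix relating $\lambda$ to some $\mu\ne\lambda$.

### The AKNS hierarchy

We recall the standard construction [FNR]. Let $\mathcal A=\mathbb C[u,v,u_x,v_x,\dots]$, and put
$$J=\operatorname{diag}(-\tfrac12,\tfrac12),\quad \mathsf e=E_{12},\quad\mathsf f=E_{21},\quad U=\lambda J+u\mathsf e-v\mathsf f,\quad\langle X,Y\rangle=2\operatorname{tr}XY.$$
There is a unique traceless series $Q=J+O(\lambda^{-1})$ over $\mathcal A$ with $Q_x=[U,Q]$ and $\langle Q,Q\rangle=1$. The off-diagonal entries of its $\lambda^{-j-1}$ coefficient are $\pm\partial_x^ju$ and $-\partial_x^jv$, up to terms of lower order.

A polynomial $P(\lambda)$ defines a flow $D_PQ=[(PQ)_+,Q]$, where $+$ denotes the polynomial part. These flows commute and satisfy the zero curvature equations. Write $D_n=D_{\lambda^n}$. Then $D_1=\partial_x$, the flow $-iD_2$ gives NLS, and $D_3$ gives KdV and mKdV.

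A boundary system **for $D_n$** comes with a homomorphism $\mathcal A\to F$ taking $D_n$ to $\partial$. We put $V=(\lambda^nQ)_+$ and use three terms.

- The system **admits** $D_P$ if $D_P$ is induced by a vector field commuting with $\partial$.
- It is **compatible** with $D_P$ if every relation $\sum c_i\,da_i=0$, with $c_i\in F$ and $a_i\in\mathcal A$, implies $\sum c_iD_Pa_i=0$. This is the tangency condition of [GGH, AH]. Without extra degrees of freedom, it is the same as admitting $D_P$.
- It is **triangular** if an eigenline of $Q$ is defined over $F(\lambda)$. An example is $v\equiv0$.

**Theorem 2.** *Consider a boundary system for $D_n$ with $\rho>0$.*

*(a) If it is triangular, then $\rho\le n$. If moreover $\rho=n$, it is compatible with every flow.*

*(b) Suppose it is not triangular and admits some $D_P$ with $\deg P>n$. Then $\nu=2n/\rho$ is an integer. There is a monic $p\in k[\lambda]$ of degree $\nu$ such that, for each root $\mu$ of $p(\mu)=p(\lambda)$, the equation*
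$$\partial K=V(\lambda)K-KV(\mu)$$
*has an invertible solution algebraic over $F(\lambda)$. The system is compatible with $D_R$ for all $R=(p^{j+n/\nu})_+$, $j\ge0$.*

*(c) If $\rho=n$ in (b), then one can take $p=(\lambda-c/2)^2$ with $c\in\mathbb C$, and $K$ polynomial in $\lambda$. If $n\ge2$ or $P$ is a monomial, then $c=0$.*

**Corollary.** *A boundary condition for NLS (one complex equation, so $\rho=2$) that admits one higher flow has an invertible polynomial solution of (1). It is compatible with all the flows $D_{2j}$, $j\ge1$. For KdV and mKdV, no single boundary condition (so $\rho=2$) admits a higher flow.*

### The Toda chain

Let $H_0$ and $w$ be analytic functions on an arbitrary finite-dimensional analytic Poisson manifold $\mathcal B$. With $\{X_i,x_j\}=\delta_{ij}$, put
$$H=H_0+we^{x_1}+\sum_{j\ge1}\Big(\tfrac12X_j^2+e^{x_{j+1}-x_j}\Big),\qquad\partial=\{H,\cdot\}.$$
Every finite-range modification of the end of the chain has this form, since finitely many sites can be absorbed into $\mathcal B$. Let $V=U$ with $u=e^{x_1}$ and $v=w$.

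**Theorem 3.** *Suppose that a vector field, each component of which depends on finitely many variables, commutes with $\partial$ and equals a higher Toda flow at all distant sites. Then, near a generic point of $\mathcal B$, there are $c\in\mathbb C$ and a nonzero polynomial matrix $K(\lambda)$ of functions on $\mathcal B$ such that*
$$\partial K=V(\tfrac c2+\lambda)K-KV(\tfrac c2-\lambda)\tag{4}$$
*and $K$ satisfies the reflection algebra (2). The coupling $w$ is a ratio of two coefficients of $K$.*

The hypothesis holds if a single Toda integral of degree at least three in the momenta is conserved after adding a boundary term. The constant $c$ accounts for walls in uniform motion.

Adler and Habibullin use four transformations:

- the swap $\mathsf R:u\leftrightarrow v$;
- the scaling $\mathsf S_a:(u,v)\mapsto(au,v/a)$;
- the lattice shift $\mathsf T:(u,v)\mapsto(u_{xx}-u_x^2/u+u^2v,\ 1/u)$;
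- the Bäcklund correspondence $\mathsf B_\mu$, given by $u_x=\tilde u+\mu u+u^2\tilde v$ and $-\tilde v_x=v+\mu\tilde v+\tilde v^2u$.

A differential constraint on $(u,v)$ of any order, taken at a generic point, is a boundary system for $D_1$ with $\rho=1$. The next theorem proves both of their conjectures [AH, §3].

**Theorem 4.** *A differential constraint compatible with one flow $D_m$, $m\ge2$, is compatible with all odd flows. A finite chain of transformations $\mathsf R,\mathsf S_a,\mathsf T^{\pm1},\mathsf B_\mu$, defined over a finite extension of $F$ and with constant parameters, takes it to $u=1$ or to $u=0$.*

### Affine Toda field theory

Let $\alpha_0,\dots,\alpha_r$ be the extended simple roots of $\mathfrak g$, and let $h$ be the Coxeter number. Normalise the root vectors so that $E_\alpha\mapsto-E_{-\alpha}$ defines an automorphism $\omega$. Following [BCDR], put
$$V=\tfrac12\phi_x+\sum_{i=0}^r\sqrt{m_i}\,e^{\alpha_i(\phi)/2}\big(\lambda E_{\alpha_i}-\lambda^{-1}E_{-\alpha_i}\big),$$
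where the $m_i$ are positive constants. Let $\bar V$ be the same matrix with $\phi_x$ replaced by $-\phi_x$.

**Theorem 5.** *If an analytic boundary condition $\phi_x=f(\phi)$ has a higher symmetry, then $VK=K\bar V$ for a field-independent rational function $K(\lambda)$ with values in the adjoint group.*

This is equation (3.14) of [BCDR], which is therefore necessary as well as sufficient. The regularity required of a higher symmetry holds for flows whose top spins $\pm m$, $m>1$, are coprime to $h$ [Ko].

## 3. Proof of Theorem 1

We construct $p$ and prove $\rho\deg p\le n|S||\Delta|$ without using the symmetry. The symmetry then gives the reverse inequality. Throughout, note that a logarithmic derivative $\partial\varphi/\varphi$ of a Laurent series is $O(1)$.

### 3.1 Components

Write $g_s^{-1}\xi g_s=\xi_s^0+\sum_\alpha\xi_s^\alpha e_\alpha$, with $\xi_s^0\in\mathfrak h(F_s)$ and root vectors $e_\alpha$. Then $\nabla$ acts on $\xi_s^0$ as $\partial$, and on $\xi_s^\alpha$ as $\partial-\alpha(\chi_s)$. Put $\eta=dg_s\,g_s^{-1}$. Differentiating the diagonalisation gives
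$$(dV)^0_s=d\chi_s+\partial\eta^0_s,\qquad(dV)_s^\alpha=(\partial-\alpha(\chi_s))\,\eta_s^\alpha.\tag{5}$$

For a scalar series $f$, define $\delta_\pi f=I_\pi(df)$ coefficientwise. This operation kills $\partial$-derivatives. It kills logarithmic derivatives because $d(\partial\varphi/\varphi)=\partial(d\varphi/\varphi)$. It is $k$-linear, since $\pi$ kills torsion, so it commutes with substitution of series over $k$. By (5),
$$(\xi_\pi)^0_s=\delta_\pi\chi_s=O(1).\tag{6}$$

**Lemma 1.** *(a) The maps $\xi\mapsto\xi_s^\alpha$ and $\xi\mapsto\gamma(\xi_s^0)$, for $0\ne\gamma\in\mathfrak h^*$, are injective on $\mathfrak g(\mathcal K_s)$. The $\mathcal D$-module $\mathfrak g(\mathcal K_s)$ is torsion-free.*

*(b) For a higher symmetry, $T$ is stable under $\tilde\nabla=\tilde\partial-\operatorname{ad}W$.*

*Proof.* (a) The kernels are proper invariant subspaces, so they vanish. The operator $\partial-\alpha(\chi_s)$ raises degrees by exactly $n$, so there is no torsion.

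(b) The map $\tilde\pi(\theta)=\tilde\partial(\pi(\theta))-\pi(\tilde\partial\theta)$ is $\mathcal D$-linear, and $\tilde\nabla I_\pi=I_{\tilde\pi}+I_\pi\tilde\nabla$. The zero curvature equation gives $\tilde\nabla dV=\nabla dW$, which $I_\pi$ kills. Hence $\tilde\nabla\xi_\pi=\xi_{\tilde\pi}$. ∎

### 3.2 The function $p$

By irreducibility, $T$ contains a basis $\xi_1,\xi_2,\dots$ of $\mathfrak g(F(\lambda))$. Consider the field generated over $F$ by the coordinates of all elements of $T$ in this basis.

**Lemma 2.** *This field is $F(p)$ for some nonconstant $p\in k(\lambda)$ with $p(\infty)=\infty$. Its degree $\nu$ satisfies $\nu\rho\le n|S||\Delta|$.*

*Proof.* The field is larger than $F$ because $\dim_FT=\infty$. It is stable under $\partial$ because $\nabla T\subset T$. By Lüroth's theorem it equals $F(p)$ for some $p$.

After a Möbius transformation, $p=\lambda^e+\cdots$ at infinity, with $e\geq1$ and no constant term. Write $\partial p=A(p)$ with $A$ rational. The poles of $\partial p$ are among those of $p$, so $A$ is a polynomial. Since $\partial p=O(\lambda^{e-1})$ has no constant term, $A=0$. Thus $p\in k(\lambda)$.

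The elements $1,\lambda,\dots,\lambda^{\nu-1}$ are independent over $F(p)$. Hence
$$T'=T\oplus\lambda T\oplus\dots\oplus\lambda^{\nu-1}T$$
is a direct sum, of rank $\nu\rho$. Consider the $F$-space of elements of $T'$ whose poles have order at most $N$. Its dimension is at least $\nu\rho N/n-O(1)$, because $\nabla$ raises pole orders by at most $n$.

On the other hand, elements of $T'$ have poles only on $S$. By (6), their Cartan components have poles of bounded order. Counting polar parts of the root components bounds the same dimension by $|S||\Delta|N+O(1)$. ∎

Consider a substitution $\lambda_{s'}=\sigma(\lambda_s)=\zeta\lambda_s+O(1)$ with coefficients in $k$ and $\zeta\ne0$. Call it **admissible** if, for some roots $\alpha,\beta$ and some $\varphi\in F_s^\times$,
$$\beta(\chi_{s'}\circ\sigma)-\alpha(\chi_s)=\partial\varphi/\varphi.\tag{7}$$
Put $\mu=\lambda\circ\sigma$ and $\nabla^\sigma=\partial-\operatorname{ad}V(\mu)$.

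**Lemma 3.** *If $\sigma$ is admissible, then $p(\mu)=p(\lambda)$. There is an automorphism $\Theta_\sigma$ of $\mathfrak g(F(\lambda,\mu))$ that intertwines $\nabla$ with $\nabla^\sigma$ and satisfies $\Theta_\sigma\xi=\xi\circ\sigma$ for all $\xi\in T$. Conversely, if $\nabla$ and $\nabla^\sigma$ have an invertible intertwiner, then $\sigma$ is admissible.*

*Proof.* Applying $\delta_\pi$ to (7) gives
$$\beta(\xi^0_{s'}\circ\sigma)=\alpha(\xi^0_s)\qquad(\xi\in T).\tag{8}$$
Let $\xi=\sum a_i\xi_i\in T$. By (8), the Cartan component of $\sum(a_i\circ\sigma-a_i)\xi_i$ is killed by $\alpha$. Lemma 1(a) gives $a_i\circ\sigma=a_i$.

Hence $p(\mu)=p(\lambda)$, and the invertible linear map $\Theta:\xi_i\mapsto\xi_i\circ\sigma$ sends every $\xi\in T$ to $\xi\circ\sigma$. Taking $\xi=\nabla\xi_i$ shows that $\Theta$ is an intertwiner.

Let $\hat\Theta$ be any invertible intertwiner, written in the gauges $g_s$ and $g_{s'}\circ\sigma$. A nonzero matrix entry $\varphi$ from weight $\alpha$ to weight $\beta$ satisfies (7). By degree, no such entry links a root to the weight zero. Some entry therefore links two roots, which proves the converse.

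It remains to show that our $\Theta$ preserves brackets. Take $0\neq\xi\in T$ and put $H=\xi_s^0\ne0$. By the previous paragraph, $\hat\Theta H=\xi^0_{s'}\circ\sigma$. Moreover (8) holds for every pair of roots linked by a nonzero entry. Therefore $\hat\Theta[H,Y]=[\hat\Theta H,\hat\Theta Y]$ for all $Y$.

So the linear system $\Theta[X,\cdot\,]=[\Theta X,\Theta\,\cdot\,]$ has a nonzero solution $X$ over $F_s$, and hence over $\mathcal K_s$. Its solutions form a $\nabla$-invariant subspace. By irreducibility, every $X$ is a solution. ∎

### 3.3 Branches

We now use the higher symmetry. Put $\tilde\chi_s=g_s^{-1}Wg_s-g_s^{-1}\tilde\partial g_s$. By zero curvature, each root component of $\tilde\chi_s$ is killed by $\partial-\alpha(\chi_s)$, and so vanishes. Thus $\tilde\chi_s\in\mathfrak h(F_s)$, and every $\alpha(\tilde\chi_s)$ has degree greater than $n$.

A **branch** is a triple $b=(s,\alpha,\zeta)$ with $\zeta^n\alpha(J_s)=-1$. There are $n|S||\Delta|$ branches. Substitute $\lambda_s=\zeta z$, and let $L_b=F((z^{-1}))$ carry the commuting operators
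$$\partial_b=\partial-\alpha(\chi_s)=\partial+z^n+\cdots,\qquad\tilde\partial_b=\tilde\partial-\alpha(\tilde\chi_s).$$

Let $\mathcal E$ be the division ring of formal pseudodifferential operators $\sum_{j\le N}a_j\partial^{j/n}$, with $\partial^ca=\sum_i\binom ci(\partial^ia)\partial^{c-i}$. It acts on $L_b$ by
$$\partial^c\mapsto\sum_{i\ge0}\binom ci z^{n(c-i)}(\partial_b-z^n)^i.$$
The sum converges because $\partial_b-z^n$ raises degrees by less than $n$. After the leading powers of $z$ are cancelled, the relations of $\mathcal E$ become, coefficient by coefficient, polynomial identities in the exponents. They hold for positive integer exponents, and hence always.

We have $\partial^{j/n}1=z^j+\cdots$, so $L_b$ is one-dimensional over $\mathcal E$. Also $[\tilde\partial_b,A]=\tilde\partial(A)$ for $A\in\mathcal E$. A *morphism* will mean an $\mathcal E$-linear map that commutes with the operators $\tilde\partial_b$.

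**Lemma 4.** *Every isomorphism $\Psi:L_{b'}\to L_b$ has the form $f\mapsto\varphi\cdot(f\circ\tau)$, where $\tau=z+O(1)\in k((z^{-1}))$.*

*Proof.* A nonzero $\mathcal E$-linear map $X$ satisfies $X(A1)=A(X1)$. So it multiplies the leading term of every series by the leading term of $X1$. In particular it is continuous. Put $\deg X=\deg X1$. Degrees add, and
$$\deg[X,Y]\le\deg X+\deg Y-1.$$
Let $\mathcal Z$ be the division ring of morphisms $L_b\to L_b$. It contains multiplication by $z$.

*Step 1: leading coefficients of elements of $\mathcal Z$ lie in $k$.* Write $\tilde\partial_b1=\Phi1$, where $\Phi=\gamma\partial^{m/n}+\cdots$ with $\gamma\ne0$ and $m>n$. Let $X\in\mathcal Z$ and $f=X1=\sum_{i\le j}f_iz^i$. Then $\tilde\partial_bf=\Phi f$, that is,
$$\tilde\partial f=\sum_iz^i[\Phi,f_i]1.$$
The coefficient of $z^{j+m-n}$ gives $\gamma\frac mn\partial f_j=0$.

*Step 2: $z$ is central in $\mathcal Z$.* Suppose it is not, and write $Y'=[Y,z]$. Among elements with $A'\neq0$, choose $A\in\mathcal Z$ maximising the nonpositive integer $\deg A'-\deg A$. Multiplying by a power of $z$, we may assume $\deg A=0$.

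Let $a\in k$ be the leading coefficient of $A$. Put $X=A-a$ and $B=A'=X'$. Then $X$ is $\mathcal E$-linear and $\deg X\le-1$. For every $Y\in\mathcal Z$,
$$[Y,X]=[Y,A]\in\mathcal Z,\qquad\deg[Y,X]\le\deg Y-2,\qquad\deg(B^{-1}Y)'\le\deg Y.$$
The last inequality is the maximality of $A$.

Let $\mathcal Z_N$ be the additive span of the products $X^iY$ with $i\geq0$, $Y\in\mathcal Z$ and $\deg Y-i\le-N$. For such a product, the displayed estimates give
$$(X^{i+1}B^{-1}Y)'=\sum_{l=0}^iX^lBX^{i-l}B^{-1}Y+X^{i+1}(B^{-1}Y)'\equiv(i+1)X^iY\pmod{\mathcal Z_{N+1}}.$$
The operator $X^{i+1}B^{-1}Y$ has degree at most $-N-1-\deg B$. Start from $1\in\mathcal Z_0$ and correct the errors successively. This yields a convergent $\mathcal E$-linear operator $Z$ with $[Z,z]=1$.

The operator $Z-d/dz$ is continuous, is $F$-linear, and commutes with $z$. So it is multiplication by a series $\theta$. The relation $[Z,\partial_b]=0$ now says
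$$\frac d{dz}\alpha(\chi_s)=-\partial\theta.$$
Applying $\delta_\pi$ shows that $\alpha(\xi^0_s)\in F$ for all $\xi\in T$. By Lemma 1(a), $\dim_FT\le1$. This contradicts $\rho>0$.

*Step 3.* By Step 2, $\Psi z\Psi^{-1}$ is multiplication by a series $\tau=z+O(1)$. It commutes with $\partial_b$, so $\partial\tau=0$. Linearity and continuity give the claim, with $\varphi=\Psi1$. ∎

### 3.4 Counting

Suppose $L_{b'}\cong L_b$, where $b=(s,\alpha,\zeta)$ and $b'=(s',\beta,\zeta')$. Apply $\Psi\partial_{b'}=\partial_b\Psi$ to $1$. This shows that
$$\sigma(\lambda_s)=\zeta'\tau(\lambda_s/\zeta)$$
is admissible for the pair $\alpha,\beta$. The same computation with $\tilde\partial$ gives
$$\beta(\tilde\chi_{s'}\circ\sigma)-\alpha(\tilde\chi_s)=O(1).\tag{9}$$

Fix $b$. By Lemma 3, $\mu=\lambda\circ\sigma$ is one of the $\nu$ roots of $p(\mu)=p(\lambda)$. This root determines $s'$ and $\zeta'$. It also determines $\beta$, by (8) and Lemma 1(a). So *each isomorphism class contains at most $\nu$ branches.*

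Map $T$ to $\bigoplus_bL_b$ by $\xi\mapsto(\xi_s^\alpha(\zeta z))_b$, and let $\hat T$ be the $\mathcal E$-span of the image. Then $\dim_{\mathcal E}\hat T\le\rho$. By Lemma 1, $\hat T$ is stable under $\bigoplus\tilde\partial_b$ and projects onto every $L_b$. By the Jordan–Hölder theorem, *there are at most $\rho$ isomorphism classes.*

Hence $n|S||\Delta|\le\nu\rho$, and Lemma 2 gives equality. Each class therefore has exactly $\nu$ members. So at every pole, all roots of $p(\mu)=p(\lambda)$ come from admissible substitutions. Lemma 3 completes the proof. ∎

## 4. Proof of Theorem 2

Write $Q=gJg^{-1}$ with $g=1+O(\lambda^{-1})$ and $\det g=1$. This $g$ diagonalises $V$ to $\chi J$, where $\chi=\lambda^n+O(\lambda^{-1})$. Decompose
$$\xi=\xi^0Q+\xi^+E_++\xi^-E_-,\qquad E_+=g\mathsf fg^{-1},\quad E_-=g\mathsf eg^{-1}.$$
Then $\nabla$ acts on $\xi^\pm$ as $\partial\mp\chi$.

A series with coefficients in $\Omega$ has *finite type* if its coefficients span a finite-dimensional space. For $f\in\mathcal K=\mathcal K_\infty$, the series $df$ has finite type.

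### 4.1 The linearised boundary condition

Let
$$M=\{\xi\in\mathfrak{sl}_2(F[\lambda]):\xi^0=O(\lambda^{-1})\}.$$
The off-diagonal entries of $\xi\in M$ are arbitrary. They determine the diagonal part, which has lower degree. Hence $\nabla$ raises degrees in $M$ by exactly $n$, and $M$ is free of rank $2n$. Any $F$-basis of its elements of degree less than $n$ is a $\mathcal D$-basis.

By (5), $dV\in M\otimes\Omega$, and $\deg dV<n$. So (3) applies, and $\rho$ is the rank of $F\,d\mathcal A$.

Let $\operatorname{res}$ denote the coefficient of $\lambda^{-1}$. Since $dQ=[\eta,Q]$, we have $[dQ,Q]=\eta-\eta^0Q$. Define
$$\iota:M\to\Omega,\qquad\iota(\xi)=\operatorname{res}\langle\xi,[dQ,Q]\rangle=\operatorname{res}\langle\xi,\eta\rangle.$$
This map is $\mathcal D$-linear, because $\nabla\eta=dV-d\chi\,Q$ has zero residue pairing with $M$.

By the triangular form of the coefficients of $Q$, the first formula for $\iota$ identifies $M$ with the space of formal $F$-linear combinations of $du,dv,du_x,dv_x,\dots$. So $C=\ker\iota$ is the module of relations among these differentials. It has rank $2n-\rho$.

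Replacing $dQ$ by $D_RQ=[(RQ)_+-RQ,\,Q]$ turns $\iota(\xi)$ into $-\operatorname{res}R\xi^0$. Therefore
$$\text{the system is compatible with }D_R\iff\operatorname{res}R\xi^0=0\ \text{ for all }\xi\in C.\tag{10}$$

**Lemma 5.** *Let $t$ be a $\mathcal D$-linear map from $M$ to a torsion-free module, with $\iota(\ker t)$ finite-dimensional. Then $\operatorname{rank}\ker t\le2n-\rho$. If equality holds, then $t(C)=0$.*

*Proof.* The module $C\cap\ker t$ has the same rank as $\ker t$, which gives the inequality. In the case of equality, $t(C)$ has rank zero and so vanishes. ∎

### 4.2 Irreducibility

The exponents $0,\pm\chi$ differ by more than $O(1)$. So the only invariant lines in $\mathfrak{sl}_2(F_\infty)$ are those of $Q$, $E_+$ and $E_-$. An invariant plane has an invariant orthogonal line.

Suppose that $fQ$ is defined over $\mathcal K$ for some $f\ne0$. Projecting $d(fQ)$ to $Q^\perp$ shows that $dQ$ has finite type, so $\rho=0$. Thus *the line of $Q$ is not defined over $\mathcal K$.*

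Suppose that $fE_+$ is defined over $\mathcal K$. The $Q$-component of $d(fE_+)$ shows that $\eta^-$ has finite type. Then (5) gives $\xi_\pi^-=0$ for all $\pi$. So $T$ spans a proper nonzero invariant subspace over $F(\lambda)$, and the system is triangular. The same argument applies to $E_-$.

Hence a non-triangular system is irreducible.

### 4.3 Part (a)

Suppose that the line of $E_+$ is rational, and take $t(\xi)=\xi^-$. Call a polynomial vector or matrix *primitive* if its entries are coprime. Let $\psi$ be a primitive vector spanning $\ker E_+$.

If $t(\xi)=0$, then $\xi\psi=\frac12\xi^0\psi$. So $\xi^0$ is a polynomial, and hence zero. Thus $\ker t$ consists of all polynomial matrices in the line of $E_+$, and it has rank $n$.

On this kernel $\iota(\xi)=2\operatorname{res}\xi^+\eta^-$, and $\eta^-$ has finite type. Lemma 5 and (10) give (a). The case of $E_-$ is symmetric.

### 4.4 Parts (b) and (c)

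Apply Theorem 1 with $W=(PQ)_+$. All the roots have the form $\sigma=\zeta\lambda+O(1)$, so $p$ is a polynomial.

By the Skolem–Noether theorem, $\Theta_\sigma=\operatorname{Ad}K_0^{-1}$ for some $K_0\in GL_2(F(\lambda,\mu))$. Then
$$\partial K_0=V(\lambda)K_0-K_0V(\mu)+\gamma K_0,\qquad2\gamma=\partial\det K_0/\det K_0.$$
Dividing by $\sqrt{\det K_0}$ removes $\gamma$.

If $\rho=n$, then $\nu=2$ and the nontrivial root is $\mu=c-\lambda$. Choose $K_0$ primitive. Then $\gamma$ is a polynomial and is $O(1)$. So $2\gamma=\partial a/a$, where $a$ is the leading coefficient of $\det K_0$, and $K=K_0/\sqrt a$ is a polynomial solution.

Equations (7) and (9) give $(c-\lambda)^n=\pm\lambda^n+O(1)$ and $P(c-\lambda)=\pm P(\lambda)+O(1)$. Comparing subleading coefficients proves the claims about $c$.

It remains to prove compatibility with infinitely many flows. Define
$$t(\xi)=\sum_\sigma\frac{d\sigma}{d\lambda}\,\Theta_\sigma^{-1}(\xi\circ\sigma)\in\mathfrak{sl}_2(\mathcal K),$$
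summing over the $\nu$ roots. Power sums of the roots of degree less than $\nu$ do not depend on $\lambda$. So $t$ kills $\lambda^iT$ for $0\le i\le\nu-2$. The module $M$ meets the direct sum of these modules in finite codimension. Hence the kernel of $t$ on $M$ has rank at least $(\nu-1)\rho=2n-\rho$.

By (7) and (8), $Q\circ\sigma=\zeta^n\Theta_\sigma Q$, with $\zeta^n=\pm1$. Differentiating gives $[dQ,Q]\circ\sigma=\Theta_\sigma[dQ,Q]$ up to a series of finite type. Residues are invariant under substitution, so
$$\nu\,\iota(\xi)\equiv\operatorname{res}\langle t(\xi),[dQ,Q]\rangle$$
modulo a finite-dimensional space independent of $\xi$. Lemma 5 gives $t(C)=0$.

The series $R=p^{j+n/\nu}$ satisfies $R\circ\sigma=\zeta^nR$. For $\xi\in C$ we obtain
$$0=\operatorname{res}R\,t(\xi)^0=\nu\operatorname{res}R\xi^0=\nu\operatorname{res}R_+\xi^0.$$
Now (10) completes the proof. ∎

*Proof of the Corollary.* For NLS, complex conjugation together with $\lambda\mapsto-\lambda$ exchanges the eigenlines of $Q$. If one eigenline were rational, both would be, and so would the line of $Q$. Section 4.2 excludes this. So Theorem 2(b) and (c) apply.

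KdV and mKdV are the reductions $v\equiv1$ and $v\equiv\pm u$ of $D_3$. There (1) already holds, with $K=1+\lambda\mathsf e$ and $K=\mathsf e\mp\mathsf f$ respectively, and $KQ(-\lambda)K^{-1}=-Q(\lambda)$. This again exchanges the eigenlines, so the system is not triangular. By Lemma 3, $p$ is even. But $\rho=2$ would force $\deg p=3$. ∎

## 5. Proof of Theorem 3

**Lemma 6.** *Suppose that $n=\rho=1$ and that the system admits a higher flow. Then (4) has a primitive solution $K$ for some $c\in\mathbb C$, and every rational solution is proportional to $K$. Moreover,*
$$\operatorname{adj}K(-\lambda)=\pm K(\lambda).\tag{11}$$
*If the flow is some $D_m$, we can take $c=0$.*

*Proof.* In the non-triangular case, use Theorem 2(c) and shift $\lambda$.

In the triangular case, let $\psi$ be a primitive vector that is a monic multiple of a column of $g$. Then $(\partial-V)\psi=\kappa\psi$, where $\kappa$ is a polynomial equal to $\pm\lambda/2+O(\lambda^{-1})$. So $\kappa=\pm\lambda/2$, and
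$$K=\psi(\lambda)\psi(-\lambda)^{\mathsf t}(\mathsf e-\mathsf f)$$
solves (4) with $c=0$.

For any solution, put $\hat K=g(\frac c2+\lambda)^{-1}Kg(\frac c2-\lambda)$. Its diagonal entries satisfy $\partial\theta=(\mp\lambda+O(1))\theta$, so they vanish. Its off-diagonal entries satisfy
$$\partial\theta=\mp\tfrac12\big(\chi(\tfrac c2+\lambda)+\chi(\tfrac c2-\lambda)\big)\theta.\tag{12}$$

Two non-proportional rational solutions would span all antidiagonal matrices in this gauge. Their products with their adjugates would then span the commutant of $Q(\frac c2+\lambda)$. The line of $Q$ would be rational, contrary to §4.2.

Finally, $K\mapsto\operatorname{adj}K(-\lambda)$ is an involution on primitive solutions. This gives (11). ∎

We will need (4) in components:
$$\begin{aligned}\partial K_{11}&=-\lambda K_{11}+uK_{21}+vK_{12},&\quad\partial K_{12}&=u(K_{22}-K_{11})-\tfrac c2K_{12},\\ \partial K_{22}&=\lambda K_{22}-uK_{21}-vK_{12},&\partial K_{21}&=v(K_{22}-K_{11})+\tfrac c2K_{21}.\end{aligned}\tag{13}$$
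In particular, the diagonal entries have degree less than $\deg K$.

**Existence of $K$.** Let $V_j$ be $U$ evaluated at $(u,v)=(e^{x_j},e^{-x_{j-1}})$, where $e^{-x_0}$ means $w$. The bulk equations of motion are
$$\partial\ell_j=V_{j+1}\ell_j-\ell_jV_j,\qquad\ell_j=\begin{pmatrix}\lambda+X_j&-e^{x_j}\\e^{-x_j}&0\end{pmatrix}.$$
A higher Toda flow acts on the pair $(e^{x_j},e^{-x_{j-1}})$ as an AKNS flow $D_P$ with $\deg P\ge2$, where time plays the role of $x$ [SY; AH, §3]. Also $\rho=1$, because $\Omega$ has rank one and $dx_j$ is not torsion.

Lemma 6 gives a solution of (4) at a distant site. Since $\det\ell_j=1$, the map
$$K\mapsto\ell_j(\tfrac c2+\lambda)^{-1}K\,\ell_j(\tfrac c2-\lambda)$$
takes a primitive solution at site $j+1$ to one at site $j$. It preserves uniqueness and (11). We thus obtain $K$ at site $1$.

Use coordinates on $\mathcal B$ together with $u,\partial u,\partial^2u,\dots$, where $u=e^{x_1}$. Suppose that $K$ depends on $\partial^ju$, with $j\ge0$ maximal. Then the left side of (4) depends on $\partial^{j+1}u$, while the right side does not. So $K$ is a function on $\mathcal B$.

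Let $N=\deg K$, and let superscripts denote coefficients. Equation (13) gives
$$K_{11}^{(N-1)}=uK_{21}^{(N)}+wK_{12}^{(N)}.$$
Hence $K_{21}^{(N)}=0$ and $w=K_{11}^{(N-1)}/K_{12}^{(N)}$. The coefficient of $u$ in (4) gives
$$\{w,K\}=[\mathsf e,K].\tag{14}$$

**The reflection algebra.** Let $\Xi(\lambda,\mu)$ be the left side of (2) minus the right side. The pole at $\lambda=\mu$ cancels. So does the pole at $\lambda=-\mu$, because $K(\lambda)K(-\lambda)$ is scalar by (11). Thus $\Xi$ is a polynomial of degree at most $N$ in each variable. It changes sign when the two tensor factors and the two variables are exchanged.

Write $V_a^\pm=V(\frac c2\pm\lambda)\otimes1$ and $V_b^\pm=1\otimes V(\frac c2\pm\mu)$, and define
$$\mathcal LY=\partial Y-(V_a^++V_b^+)Y+Y(V_a^-+V_b^-).$$
Put $Z=\mathsf e\otimes\mathsf f-\mathsf f\otimes\mathsf e$. The Jacobi identity, (4) and (14) give
$$\mathcal L\{K_a,K_b\}=[\mathsf e,K]_a[\mathsf f,K]_b-[\mathsf f,K]_a[\mathsf e,K]_b=[[Z,K_a],K_b].$$

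For all $x,y$ we have $[r(x-y),V(x)\otimes1+1\otimes V(y)]=Z$. So $\mathcal L$ sends the right side of (2) to
$$ZK_aK_b+K_aK_bZ-K_aZK_b-K_bZK_a=[[Z,K_a],K_b].$$
Hence $\mathcal L\Xi=0$.

Expand the first tensor factor of $\Xi$ in the gauge of Lemma 6. Its diagonal components vanish, as one sees by comparing top powers of $\lambda$. The two equations (12) have nonzero solutions $\theta$ and $1/\theta$, since $K\ne0$. Divide each off-diagonal component by the corresponding solution. Every coefficient in $\lambda$ of the result solves (4) in the variable $\mu$, so it is proportional to $K(\mu)$.

Thus $\Xi=Y\otimes K(\mu)$ for some matrix $Y$. Antisymmetry gives $\Xi=\gamma(\lambda,\mu)K_aK_b$ with $\gamma$ scalar. Since $K$ is primitive, $\gamma$ is a polynomial. The degree bound makes it independent of $\lambda$ and $\mu$. Antisymmetry then forces $\gamma=0$. ∎

## 6. Proof of Theorem 4

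Compatibility with all odd flows follows from Theorem 2. For the second claim, take $K$ from Lemma 6 with $c=0$. We simplify $K$ step by step, stopping if $u$ or $v$ becomes zero.

The monic greatest common divisor of the entries of a solution divides its own derivative, so it has constant coefficients. We may therefore make $K$ primitive after each step. This preserves (11), possibly with a change of sign. The polynomial $\det K$ also has constant coefficients.

**Removing the zeros of $\det K$.** Suppose that $\det K$ has positive degree, and let $-\mu$ be a root. The image of $K(-\mu)$ is a line invariant under $\partial-V(-\mu)$. Since $u\ne0$, this line is spanned by a vector $(1,\tilde v)^{\mathsf t}$. Its invariance is the second equation of $\mathsf B_\mu$. Define $\tilde u$ by the first. The matrix
$$\ell=\begin{pmatrix}\lambda+\mu+u\tilde v&-u\\\tilde v&-1\end{pmatrix},\qquad\det\ell=-(\lambda+\mu),$$
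satisfies $\partial\ell=\tilde V\ell-\ell V$. So
$$\tilde K=\ell(\lambda)K(\lambda)\operatorname{adj}\ell(-\lambda)$$
solves (4) for $(\tilde u,\tilde v)$ and satisfies (11). It vanishes at $-\mu$, and hence at $\mu$.

We claim that $\lambda^2-\mu^2$ divides $\tilde K$. This is clear if $\mu\ne0$. If $\mu=0$, then $K(0)$ has rank one, so the sign in (11) is negative. The matrix $\tilde K/\lambda$ then satisfies (11) with the positive sign, so its value at $0$ is scalar. Its determinant $-\det K$ vanishes at $0$, so that value is zero. This proves the claim.

Passing from $K$ to $\tilde K/(\lambda^2-\mu^2)$ lowers $\deg\det K$ by two. After finitely many steps, $\det K$ is independent of $\lambda$. It may be zero.

**Lowering the degree.** Let $N=\deg K$. The swap $\mathsf R$ transposes $K$, so we may assume $\deg\hat K_{12}=N$. Since $\det K=-\hat K_{12}\hat K_{21}$, we have $\deg\hat K_{21}\le-N$.

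Suppose $N\ge2$. The shift $\mathsf T^{-1}$ replaces $K$ by $\ell(\lambda)^{-1}K\ell(-\lambda)$, where
$$\ell=\begin{pmatrix}\lambda-v_x/v&-1/v\\v&0\end{pmatrix}.$$
In the diagonalising gauges, the intertwiner $\ell$ is diagonal, by the degree argument of Lemma 6. So it equals $\operatorname{diag}(f,1/f)$ with $\deg f=1$. It lowers $\deg\hat K_{12}$ by two and raises $\deg\hat K_{21}$ by two. The new $K$ has degree $N-2$. We may therefore assume $N\le1$.

If $N=1$, the condition on $\det K$ gives $K_{21}=0$. Then (13) gives
$$K_{11}=K_{22}=vK_{12}^{(1)},\qquad\partial K_{11}=-\partial K_{22},\qquad\partial K_{12}=0.$$
So $v$ is constant.

If $N=0$, then (13) gives $v=-a^2u$ for a constant $a$. The constant $\tilde v=a$ solves the second equation of $\mathsf B_0$, and the first defines $\tilde u$.

In every case we reach a pair with one constant component. Applying $\mathsf R$ and a scaling gives $u=1$ or $u=0$. ∎

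## 7. Proof of Theorem 5

Here $F$ consists of functions of $\phi,\partial\phi,\dots$. We have $k=\mathbb C$, $S=\{0,\infty\}$ and $n=1$. The leading coefficients of $V$ are conjugate to constant cyclic elements, which are regular semisimple [Ko]. So the formal diagonalisations exist [DS].

**The rank.** Let $\Lambda$ be the leading coefficient at infinity, and let $H_j$ be a basis of $\mathfrak h$. Then
$$dV=\sum_{j=1}^rb_j\,d\phi_j,\qquad b_j=\tfrac\lambda2[H_j,\Lambda]+O(1).$$
The elements $[H_j,\Lambda]$ are independent. They lie in the image of $\operatorname{ad}\Lambda$, on which $\operatorname{ad}\Lambda$ is invertible. So the $b_j$ are independent over $\mathcal D$, and (3) gives $\rho=r$.

**Irreducibility.** Write an invariant subspace as the graph of a matrix $Y$. Then $\partial Y$ is a polynomial in the entries of $Y$ and $V$. Since $V$ involves no time derivatives of $\phi$, the highest-derivative argument of §5 shows that $Y$ is field-independent. The subspace is thus stable under $\operatorname{ad}V$ for every value of $\phi$.

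The functions $e^{\alpha_i(\phi)/2}$ are linearly independent. So the complex span of the values of $V$ contains elements
$$y_i(\lambda)=\lambda E_{\alpha_i}-\lambda^{-1}E_{-\alpha_i}+h_i,\qquad h_i\in\mathfrak h,\quad 0\le i\le r.$$
These generate $\mathfrak g(\mathbb C(\lambda))$, because the limits $E_{\alpha_i}$ of $y_i/\lambda$ generate $\mathfrak g$. The subspace is therefore an ideal, and $V$ is irreducible.

**The reflection.** Since $|\Delta|=rh$, Theorem 1 gives $\deg p=2h$. Each $\Theta$ is field-independent by the same highest-derivative argument. Hence $\Theta V(\lambda)=V(\mu)$ and $\Theta y_i(\lambda)=y_i(\mu)$.

Each root has an expansion $\mu^{\pm1}=\zeta\lambda+O(1)$. Express a basis of $\mathfrak g$ by Lie monomials in the generators and let $\lambda\to\infty$. Then $\Theta$ tends to an automorphism sending every $E_{\alpha_i}$ to $\zeta E_{\alpha_i}$, or every $E_{\alpha_i}$ to $-\zeta E_{-\alpha_i}$, according to the sign. Since $\alpha_0$ has height $1-h$, this forces $\zeta^h=1$.

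The Coxeter automorphism and Lemma 3 show that $p$ is a function of $y=\lambda^h$. It has degree two in $y$, so it is invariant under a nontrivial Möbius involution of $y$. By §3.4, this involution preserves $\{0,\infty\}$. It is therefore $y\mapsto-y$ or $y\mapsto a/y$. The condition $\zeta^h=1$ leaves only $y\mapsto1/y$.

So $\mu=1/\lambda$ is a root, and $\omega\Theta V(\lambda)=\omega V(1/\lambda)=\bar V(\lambda)$. The automorphism $\omega\Theta$ tends to the identity as $\lambda\to\infty$, so it lies in the adjoint group. Its inverse is the required $K$. ∎
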